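# A priori bounds and existence for the periodic modified Benjamin–Ono equation in $H^s$, $s>1/6$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a priori estimates and existence of solutions for the real-valued modified Benjamin–Ono equation on the circle in $H^s$ for $1/6<s\le 1/4$, for both signs and for large data. The best previous result required $s>1/4$. The exponent $1/6$ is the threshold for the embedding $H^s\subset L^3$, which gives the nonlinearity its meaning. The main new tool is a non-concentration estimate, obtained from a trace norm bound for an approximate Lax operator.

## 1. Introduction

We study real-valued solutions of
$$\partial_tu+\mathcal H\partial_x^2u=\tfrac{\sigma}{3}\partial_x(u^3),\qquad x\in\mathbb T=\mathbb R/2\pi\mathbb Z,\tag{1.1}$$
where $\mathcal H$ is the Hilbert transform and $\sigma$ is real. The modified Benjamin–Ono equation is the case $\sigma=\pm1$.

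**Known results.** Guo, Lin and Molinet [7] proved local well-posedness in $H^s(\mathbb T)$ for $s\ge1/2$. Kishimoto [10] proved unconditional uniqueness for $s>1/2$. Below $H^{1/2}$, Schippa [16] proved a priori estimates and existence for $s>1/4$, extending Guo's a priori estimates on the line [6]. To my knowledge, $s>1/4$ has remained the best range in both settings; see [2] for a recent account of the problem on the line.

Lower regularities have been reached for the related derivative nonlinear Schrödinger equation by using its complete integrability [9, 11]. Equation (1.1) is not known to be integrable.

**New results.**

**Theorem 1.** *Let $\sigma=\pm1$, $1/6<s\le1/4$ and $R>0$. There is $T=T(s,R)>0$, with $T=1$ for small $R$, such that the following holds. For every real $u_0\in H^s(\mathbb T)$ with $\|u_0\|_{H^s}\le R$, equation (1.1) has a distributional solution $u\in C([-T,T];H^s)$ with $u(0)=u_0$ and*
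$$\sup_{|t|\le T}\|u(t)\|_{H^s}\le2\|u_0\|_{H^s}.$$
*If $u_0$ is smooth, the smooth solution exists on $[-T,T]$ and obeys this bound.*

Together with [16], this covers every $s>1/6$. Apart from the endpoint, this is the whole range in which $u^3$ is integrable for all $u\in H^s$. We do not treat the endpoint and, as in [16], we do not claim uniqueness or continuous dependence.

Theorem 1 follows from an almost conservation law.

**Theorem 2.** *Let $1/6<s\le1/4$, $|\sigma|\le\Sigma$ and $T\le1$. Let $u$ be a smooth real solution of (1.1) on $[0,T]$ with $\sup_t\|u(t)\|_{H^s}\le1$. Let $N\ge1$, and let $a$ be real, even and supported in $N/2\le|\xi|\le2N$, with $|a^{(j)}|\le C_jN^{-j}$ for all $j$. Then for $\varepsilon>0$ and $t\in[0,T]$,*
$$\Big|\sum_\xi a(\xi)\big(|\hat u(t,\xi)|^2-|\hat u(0,\xi)|^2\big)\Big|\le C|\sigma|N^{-2s-(s-1/6)+\varepsilon},$$
*where $C$ depends only on $s,\Sigma,\varepsilon$ and the $C_j$.*

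**Method.** After a quartic correction, the increment in Theorem 2 is a sextic form, which we bound roughly by $N^{-4s}\|u_N\|_\infty^2$. Bernstein's inequality gives $\|u_N\|_\infty^2\lesssim N^{1-2s}$ and leads to $s>1/4$. We show instead that $\|u_N\|_\infty^2\lesssim N^{1/3+\varepsilon}$ on average in time.

For this we conjugate the part of $u$ near frequency $N$ to a perturbed cubic Schrödinger equation (Section 5). For that equation, an approximate Lax pair shows that the linear propagator generated by the solution commutes with a localized derivative, up to an error of controlled trace norm. This gives a pointwise bound for the kernel of the propagator up to time $N^{-2/3}$ (Section 4).

We use several known ideas:

- Strichartz estimates on frequency-dependent time intervals [1, 13];
- the bilinear virial identity of Planchon and Vega [15], used for nonlinear solutions in the spirit of [8];
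- gauge transforms [17, 7];
- corrected energies [4, 12, 6, 16];
- the scalar Lax operator of the cubic Schrödinger equation [3, 14].

## 2. Conventions

In Sections 2–6, $u$ is as in Theorem 2 and $\mathcal N=\frac\sigma3\partial_x(u^3)$. Constants may depend on $s$ and $\Sigma$. We write $X\lessapprox Y$ if $X\le C_\varepsilon L^\varepsilon Y$ for all $\varepsilon>0$, where $L$ is the largest frequency parameter involved. Put
$$\alpha=\tfrac14-\tfrac s2,\qquad\text{so that}\qquad\alpha<\tfrac16<s,\quad4\alpha=1-2s.$$

We use normalized measure on $\mathbb T$ and write $\langle f\rangle$ for the mean. Let $D=-i\partial_x$ and $\mathcal S=\partial_t-i\partial_x^2$. The operators $D^{-1}$ and $\partial_x^{-1}$ annihilate constants. $P_I$ is the Fourier projection onto an interval $I$.

Let $u_1=P_{[-1,1]}u$. For dyadic $N\ge2$ let $u_N^+=P_{[N,2N)}u$ and $u_N=u_N^++\overline{u_N^+}$. Define $\mathcal N_N$ likewise. Put
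$$\mu_N(t)=\sum_{M\le N}\|u_M(t)\|_\infty\lesssim N^{2\alpha}.$$

We use the time-averaged norms
$$\|f\|_{p,q;N}=\sup\big\{N^{1/p}\|f\|_{L^p(J;L^q)}:\ J\subset[0,T]\text{ an interval},\ |J|\le1/N\big\}.$$
They obey Hölder's inequality, and $\|f\|_{p,q;N}\lesssim\|f\|_{p,q;L}$ if $N\lesssim L$.

**Symbols.** Write $\xi_{12}=\xi_1+\xi_2$, and so on, and $\omega(\xi)=\xi|\xi|$. Set
$$\Lambda[m]=\sum m(\xi_1,\dots,\xi_k)\prod_j\hat u(\xi_j)e^{i\xi_jx}.$$
A dot over a multilinear expression in $u$ denotes the sum of the terms obtained by replacing one factor $u$ by $\mathcal N$. Thus
$$\partial_t\Lambda[m]=-i\Lambda\big[m\textstyle\sum_j\omega(\xi_j)\big]+\dot\Lambda[m].$$

A function is *smooth at scale $L$ and of size $X$* if its derivatives of order $j$ are $O(XL^{-j})$. The size is $1$ unless stated, and different variables may have different scales.

We write $m=\mathcal O(X)$ if, on each dyadic block of integer frequencies,
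$$m(\xi)=\int e^{ih\cdot\xi}\,d\nu(h)\qquad\text{with }\|\nu\|\lessapprox X.$$
Then $\Lambda[m]$ is a superposition of products of translates of dyadic pieces of $u$. All our estimates are uniform in translations, so $\Lambda[m]$ can be estimated as $X$ times a product.

The $\mathcal O$ notation respects products and integer linear substitutions. By Fourier series, a smooth function of size $X$ on a box matching its scales is $\mathcal O(X)$. The indicator of an interval is $\mathcal O(1)$, by the $L^1$ bound for the Dirichlet kernel. Hence we may decompose by the signs and dyadic sizes of integer linear forms.

**The resonance function.** Let $p(x,y)=(\omega(x)+\omega(y))/(x+y)$, extended continuously. It equals $|x|+|y|$ if $xy\le0$, and $(x^2+y^2)/(|x|+|y|)$ otherwise. In particular $p=x\,\mathcal O(1)+y\,\mathcal O(1)$. If $z_1+\dots+z_4=0$, then
$$\sum_j\omega(z_j)=z_{12}\big(p(z_1,z_2)-p(z_3,z_4)\big).\tag{2.1}$$
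This equals $2z_{12}z_{14}$ for signs $(+,-,+,-)$, and $-2(z_1z_2+z_1z_3+z_2z_3)$ for signs $(+,+,+,-)$. So it vanishes only if some $z_i+z_j$ with $i\neq j$ vanishes.

Finally, van der Corput's second derivative test [5, Theorem 2.2] gives
$$\Big|\sum_{n\in I}e^{inx-in^2t}\Big|\lesssim N|t|^{1/2}+|t|^{-1/2}\qquad\text{for intervals with }|I|\lesssim N.\tag{2.2}$$

## 3. Short-time estimates

Since $H^s\subset L^3$, the estimates of this section are trivial for bounded $N$.

### 3.1. A Strichartz estimate

**Lemma 3.1.** *For dyadic $M\le N$, $\|u_M\|_{4,\infty;N}\lesssim N^\alpha$.*

*Proof.* Let $S\ge1$ be the least admissible constant. It is finite because $u$ is smooth. For $|J|\le1/N$ we must bound $\|u_M\|^4_{L^4_JL^\infty}$ by $N^{-2s}$. If $M\le N^{1/2}$, Bernstein's inequality gives the bound $N^{-1}M^{2-4s}\le N^{-2s}$.

Let $M>N^{1/2}$. Write $\mathcal Su_M^+=f_1+f_2$, where $f_1$ contains the terms whose three inputs have dyadic frequency at most $16N$. In $f_1$ some input has frequency $\gtrsim M$. In $f_2$ the two largest frequencies are comparable. Hence
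$$\lambda_1:=M^s\|f_1\|_{L^1_JL^2}\lesssim M\|\mu_{16N}\|^2_{L^2_J}\lessapprox S^2MN^{-1/2-s},$$
$$\lambda_2:=M^s\|f_2\|_{L^{4/3}_JL^1}\lessapprox M^{1+s}\sum_{L>N}L^{-2s}\|\mu_L\|_{L^{4/3}_J}\lessapprox SM^{1+s}N^{-1/2-5s/2}.$$

Split $J$ into $O(1+\lambda_1+\lambda_2^{4/3})$ intervals on each of which these norms of $f_1$ and $f_2$ are at most $M^{-s}$. By (2.2), the kernel of $P_{[M,2M)}e^{it\partial_x^2}$ is $O(|t|^{-1/2})$ for $|t|\le1/M$. The $TT^*$ argument and the Hardy–Littlewood–Sobolev inequality give $\|u_M^+\|_{L^4L^\infty}\lesssim M^{-s}$ on each interval. Therefore
$$\|u_M\|^4_{L^4_JL^\infty}\lesssim N^{-2s}+S^2N^{1/2-5s+\varepsilon}+S^{4/3}N^{2/3-6s+\varepsilon}\lesssim S^2N^{-2s},$$
because $1/6<s\le1/4$. Thus $S^4\lesssim S^2$. ∎

### 3.2. A bilinear estimate

**Proposition 3.2.** *For dyadic $2\le M\le N$, uniformly in $h$,*
$$\big\|\partial_x\big(u_N^+\,\overline{u_M^+(\cdot+h)}\big)\big\|_{2,2;N}\lessapprox N(NM)^{-s}.\tag{3.1}$$

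Fix $0<\varepsilon_0<s-\alpha$. Let $\mathcal B\ge1$ be the least constant for which the left side of (3.1) is always at most $\mathcal BN^{1+\varepsilon_0}(NM)^{-s}$. It is finite, and we shall show that $\mathcal B\lesssim_{\varepsilon_0}1$.

Call two frequencies *separated* if $\big||\xi|-|\xi'|\big|\gtrsim\max(|\xi|,|\xi'|)$. For separated intervals $I,I'$ at frequencies $N\ge M$, Plancherel's theorem gives
$$\|P_Iu\cdot P_{I'}u(\cdot+h)\|_{2,2;N}\lessapprox\mathcal BN^{\varepsilon_0}(NM)^{-s}.\tag{3.2}$$
Signs do not matter, since $u$ is real, and the case $M=1$ is trivial. By splitting ranges into boundedly many intervals, we may use (3.2) whenever two variables are separated on the support of a symbol.

Two kinds of cubic terms satisfy
$$\|\Lambda[k]\|_{1,2;N}\lessapprox\mathcal BN^{1-s}.\tag{3.3}$$

- *Null terms.* Here $k$ is smooth at scale $N$, has size $N$, is supported in $\xi_1,-\xi_2,\xi_3\in[N/2,2N]$, and vanishes on the diagonal $\xi_1=-\xi_2=\xi_3$. Then $k=\xi_{12}\mathcal O(1)+\xi_{23}\mathcal O(1)$. The definition of $\mathcal B$ and Lemma 3.1 give the bound $\mathcal BN^{1-2s+\alpha+\varepsilon_0}$.
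- *Transversal terms.* Here $\xi_3\sim N$ and $k=\mathcal O(\min(L,N))$, where $L\sim1+\max(|\xi_1|,|\xi_2|)$. Moreover, one of $\xi_1,\xi_2$ has dyadic size $\sim L$ and is separated from $\xi_3$. Then (3.2) and Lemma 3.1 give $\mathcal B\min(L,N)(LN)^{-s}\max(L,N)^{\alpha+\varepsilon_0}$, which we sum over $L$.

Fix $c=10^{-4}$ and a smooth, real, even $\phi$ that equals $1$ on $[-1,1]$ and is supported in $[-2,2]$. For large $N$, not necessarily dyadic, put
$$N_0=N/\log^2N,\qquad\phi_0(\xi)=\phi(\xi/N_0),\qquad\theta(\xi)=\phi\big(\xi/(cN)\big),$$
$$v=\phi_0(D)u,\qquad\tilde\chi(\xi)=\xi^{1/2}\phi\big(10(\xi-N)/N\big),\qquad V=\sigma\theta(D)|\tilde\chi(D)u|^2.$$
Both $v$ and $V$ are real.

For fixed $d\le1/100$, a *$d$-window at $N$* is a function $\psi$ that is smooth at scale $N$ and supported in $|\xi-N|\le dN$. Our estimates depend on only finitely many derivatives of the windows.

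Given $d$, choose a real cutoff $\eta$ that equals $1$ for $|\xi-N|\le2dN$ and is supported in $|\xi-N|\le3dN$. Put $y=\eta(D)u$ and $r=u-y$. For $q=\psi(D)u$ the term $y^3$ does not contribute, so
$$\mathcal Sq=\dot q=\sigma\partial_x\psi(D)\big(\tfrac13r^3+r^2y+ry^2\big).\tag{3.4}$$
In cubic symbols, $\xi=\xi_{123}$ denotes the output frequency.

**Lemma 3.3.** *Let $q=\psi(D)u$ and $q'=\psi'(D)u$, where $\psi,\psi'$ are $d$-windows at $N$. Then*
$$\dot q=\sigma v^2q_x+iVq+F_1+F_2,\qquad F_2=\tfrac\sigma3\partial_x\psi(D)(r^3),$$
*with $\|F_1\|_{1,2;N}\lessapprox\mathcal BN^{1-s}$. Moreover, $\rho=q\overline{q'}$ satisfies*
$$\|\partial_x^{-1}\dot\rho\|_{1,\infty;N}\lessapprox\mathcal BN^{1-2s}.\tag{3.5}$$

*Proof.* The term $\sigma\partial_x\psi(D)(ry^2)$ has symbol $i\sigma\xi\psi(\xi)\eta(\xi_1)\eta(\xi_3)$. On the diagonal this agrees with the symbol of $iVq$, so the difference is a null term.

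The term $\sigma\partial_x\psi(D)(r^2y)-\sigma v^2q_x$ has symbol
$$i\sigma\eta(\xi_3)\big[\xi\psi(\xi)(1-\eta(\xi_1))(1-\eta(\xi_2))-\xi_3\psi(\xi_3)\phi_0(\xi_1)\phi_0(\xi_2)\big].$$
This is $\xi_{12}\mathcal O(1)$ if $|\xi_1|,|\xi_2|\le N_0$, and $\mathcal O(N)$ in general. If $|\xi_1|,|\xi_2|\le N/2$, both are separated from $\xi_3$. Otherwise they are comparable and have opposite signs, say $\xi_2<0$. Then $|\xi_3-|\xi_2||=|\xi-\xi_1|\gtrsim\max(|\xi_1|,N)$. So this term is transversal, and the bound for $F_1$ follows.

In $F_2$ we have $|\xi_{ij}|=|\xi-\xi_k|\ge dN$ for $\{i,j,k\}=\{1,2,3\}$. So the two largest inputs have comparable size $L\gtrsim N$. Some input of size $\sim L$ is separated from the frequencies of $q'$: take the largest input if $L\gg N$, and an input $\ge\xi/3$ otherwise. Pair it with $q'$, put another input of size $\sim L$ in $L^2_x$, and use Lemma 3.1 for the third. This gives
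$$\|F_2\overline{q'}\|_{1,1;N}\lessapprox\mathcal BN^{1-s}\sum_{L\gtrsim N}L^{-2s+\alpha+\varepsilon_0}\lesssim\mathcal BN^{1-2s}.$$

Since $V$ is real,
$$\dot\rho=\sigma\partial_x(v^2\rho)-\sigma(v^2)_x\rho+(F_1+F_2)\overline{q'}+q\,\overline{(F_1'+F_2')}.$$
Lemma 3.1 gives $\|v^2\rho\|_{1,\infty;N}\lessapprox N^{4\alpha}=N^{1-2s}$. The other terms are $\lessapprox\mathcal BN^{1-2s}$ in $\|\cdot\|_{1,1;N}$; note that $(v^2)_xq$ is transversal. As $\partial_x^{-1}$ maps $L^1$ to $L^\infty$, (3.5) follows. ∎

*Proof of Proposition 3.2.* It suffices to treat $q=\psi(D)u$ and a translate $q'$ of $\psi'(D)u$, for windows at frequencies $\sim N$ and $\sim M$. Let $\rho=|q|^2$ and $j=\operatorname{Im}(\bar qq_x)$, and define $\rho',j'$ likewise. Then
$$\rho_t=-2j_x+\dot\rho,\qquad j_t=\partial_x\big(\tfrac12\rho_{xx}-2|q_x|^2\big)+\dot j,$$
$$|\partial_x(q\overline{q'})|^2=|q_x|^2\rho'+\rho|q'_x|^2+\tfrac12\rho_x\rho'_x-2jj'.$$
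Let $\mathcal I=\langle j'\,\partial_x^{-1}\rho+j\,\partial_x^{-1}\rho'\rangle$. Then $|\mathcal I|\lesssim N(NM)^{-2s}$, and the identities above give
$$\frac{d\mathcal I}{dt}=2\|\partial_x(q\overline{q'})\|_2^2+O\big(N^2(NM)^{-2s}\big)+\dot{\mathcal I}.$$
The middle term consists of products of means.

In $\dot{\mathcal I}$, move $\partial_x^{-1}$ onto the dotted factor and put the other factor in $L^1_x$. By (3.5) at $N$ and at $M$,
$$\int_J|\dot{\mathcal I}|\lessapprox\mathcal BN(NM)^{-2s}\qquad(|J|\le1/N).$$
Integrating over $J$, we find that the square of the left side of (3.1) is $\lessapprox\mathcal BN^2(NM)^{-2s}$. Hence $\mathcal B^2\lesssim_{\varepsilon_0}\mathcal B$. ∎

Since $\varepsilon_0$ can be arbitrarily small, we omit $\mathcal B$ and $\varepsilon_0$ from now on.

### 3.3. Consequences

**Lemma 3.4.**

(a) *If $M\lesssim L$, then $\|\mathcal N_M\|_{2,2;L}\lessapprox L^{3/2-2s}$.*

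(b) *Let $a_1,a_2$ be smooth at scale $L$ and supported in $|\xi|\sim L$ and $|\xi|\lesssim L$ respectively. Then $\rho=a_1(D)u\cdot a_2(D)u$ satisfies $\|\partial_x^{-1}\dot\rho\|_{1,\infty;L}\lessapprox L^{1-2s}$.*

*Proof.* Write $\mathcal N_M=\mathcal N^{lo}+\mathcal N^{hi}$, where $\mathcal N^{lo}$ has all inputs of dyadic frequency at most $CL$ and $C$ is large. Then
$$\|\mathcal N^{lo}\|_2\lesssim M^{1-s}\mu_{CL}^2,\qquad\|\mathcal N^{lo}\|_\infty\lessapprox L\mu_{CL}^3.$$
In $\mathcal N^{hi}$, order the inputs so that $L'\sim|\xi_1|\ge|\xi_2|\ge|\xi_3|$. Their sum is at most $|\xi_1|/100$ in modulus, so $|\xi_2|\ge0.49|\xi_1|$ and $|\xi_3|\le0.51|\xi_1|$. Thus $\xi_1$ and $\xi_3$ are separated. Using (3.2) together with Bernstein's inequality, or using (3.2) twice, we get
$$\|\mathcal N^{hi}\|_{2,2;L}\lessapprox L^{3/2}\sum_{L'\gtrsim L}(L')^{-2s},\qquad\|\mathcal N^{hi}\,u_{M'}(\cdot+h)\|_{1,1;L}\lessapprox L^{1-2s}\quad(M'\lesssim L).$$
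This proves (a).

For (b), use a partition of unity. Either $\rho$ is as in (3.5), or $|\xi_1+\xi_2|\gtrsim L$ on the support of its symbol. In the second case $\partial_x^{-1}$ gains $1/L$, so $\mathcal N^{lo}$ contributes $\lessapprox\mu_{CL}^4$ at each time. The contribution of $\mathcal N^{hi}$ is controlled by the $L^1$ bound above. ∎

Let $\Omega=\omega(\xi_1)+\omega(\xi_2)+\omega(\xi_3)-\omega(\xi)$. A *local corrector* is a cubic expression $B=\Lambda[\beta]$ with output in $[N/2,2N]$ and
$$\beta=\mathcal O\Big(\frac N{L_1\max(N,L_3)}\Big),$$
where $L_1\ge L_2\ge L_3$ are the dyadic sizes of the inputs. It satisfies $\mathcal SB=\Lambda[-i\Omega\beta]+\dot B$.

**Lemma 3.5.** *Every local corrector satisfies $\|\dot B\|_{1,2;N}\lessapprox N^{1-3s}$ and*
$$\|B\|_{L^\infty L^2}\lessapprox N^{-3s},\quad\|B\|_{L^\infty_{t,x}}\lessapprox1,\quad\|B\|_{2,2;N}\lessapprox N^{-1/2-2s},\quad\|B\|_{4/3,\infty;N}\lessapprox N^{3\alpha-1}.\tag{3.6}$$
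*For $F_2$ as in Lemma 3.3 there is a local corrector $B_\psi$ with $\mathcal SB_\psi=F_2+\dot B_\psi$.*

*Proof.* The part of $B$ with $L_1=L\gtrsim N$ is $\lessapprox L^{-1-s}\mu_L^2$ in $L^2_x$ and $\lessapprox L^{-1}\mu_L^3$ in $L^\infty_x$. This gives (3.6).

For $\dot B$, put $L'=\max(N,L_3)$. If the factor replaced by $\mathcal N$ has frequency $\lesssim L'$, Lemmas 3.4(a) and 3.1 give the bound
$$\frac N{L_1L'}(L')^{3/2-2s}L_1^{2\alpha}\lesssim NL_1^{-3s}.$$
Otherwise $L_1\sim L_2\gg L'$, and the two remaining factors are separated. Bernstein's inequality for the output, Lemma 3.4(a) and (3.2) give $N^{1/2}L_1^{1/2-3s}$. Both bounds sum to $N^{1-3s}$, since $s>1/6$.

On the support of $F_2$ all $|\xi_{ij}|\gtrsim N$. If $L_1\sim L'$, then $|\Omega|\sim L_1^2$ by compactness and the remark after (2.1). If $L_1\gg L'$, then
$$\Omega=\xi_{12}\big(p(\xi_1,\xi_2)-p(\xi_3,-\xi)\big),$$
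with factors of size $L'$ and $L_1$. For fixed signs these expressions are smooth on dyadic regions. Hence $1/\Omega=\mathcal O(1/(L_1L'))$, and we define $B_\psi$ by dividing the symbol of $F_2$ by $-i\Omega$. ∎

## 4. Non-concentration for a perturbed cubic Schrödinger equation

Let $N$ be a large integer and $K=N^{2/3}$, so that $N^2=K^3$. Let $\kappa$ be real and smooth at scale $N$, with $\kappa=0$ on $[-cN,cN]$ and $\kappa=1$ outside $[-2cN,2cN]$. The operator $\kappa(D)$ is convolution with a measure of bounded mass and first absolute moment $O(1/N)$. Let $P_0$ be the projection onto frequencies $|n|\le cN/16$.

**Proposition 4.1.** *Let $I$ be a time interval with $|I|\le1/K$. Let $w$ and $V$ be smooth on $I\times\mathbb T$ with spectra in $[-N,N]$, and let $V$ be real. Suppose that*
$$w_t=iw_{xx}+2i\sigma|w|^2w+iAw+F,\qquad A=\kappa(D)V\kappa(D).\tag{4.1}$$
*Put $h=\|w\|_\infty^2+\|V\|_\infty$ and assume*
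$$\sup_I\big(\|w\|_2^2+\|V\|_1\big)\lessapprox K,\quad\int_Ih^2\lessapprox K^3,\quad\int_I\|V_x\|_2^2\lessapprox K^4,\quad\int_I\|F\|_2\lessapprox K^{1/2}.\tag{4.2}$$
*Then for all $1/N$-separated times $t_j\in I$,*
$$\sum_j\|P_0w(t_j)\|_\infty^2\lessapprox NK.$$

Bernstein's inequality gives the bound $NK$ for each single term, and there can be $N^{1/3}$ terms.

*Proof.* By (4.2) and Hölder's inequality,
$$\int_I\|V_x\|_2\|w\|_\infty\|w\|_2\lessapprox K^3.\tag{4.3}$$
We write $\|\cdot\|$ for the operator norm, $\|\cdot\|_{\rm tr}$ for the trace norm, and $\|\cdot\|_{\max}$ for the largest modulus of a matrix entry in the Fourier basis. Functions act by multiplication. In particular $(Aw)$ is multiplication by the function $Aw$.

**Step 1: the Lax identity.** Let
$$H_0=D^2-2\sigma|w|^2-A,\qquad\mathsf B_0=-\sigma wD^{-1}\bar w,$$
and let $\mathsf M$ be the projection onto constants. Put $G=\mathcal Sw$. From $D^2\circ w=(D^2w)+2(Dw)D+wD^2$, its adjoint, and $DD^{-1}=1-\mathsf M$, we get
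$$\big(\partial_t+i[D^2,\cdot]\big)(wD^{-1}\bar w)=2(|w|^2)_x-2i[D,w\mathsf M\bar w]+GD^{-1}\bar w+wD^{-1}\bar G.$$
Insert (4.1). The terms containing $|w|^2$ cancel, leaving
$$\partial_t\mathsf B_0+i[H_0,D+\mathsf B_0]=-\sigma(FD^{-1}\bar w+wD^{-1}\bar F)+2i\sigma[D,w\mathsf M\bar w]+\kappa(D)V_x\kappa(D)+\Theta_0,$$
where
$$\Theta_0=i\sigma(\mathcal C\bar w-w\mathcal C^*),\qquad\mathcal C=\big(A\circ w-(Aw)\big)D^{-1}.$$
The kernel bounds for $\kappa(D)$ give
$$\|A(wg)-(Aw)g\|_2\lesssim N^{-1}\|V\|_\infty\|w\|_\infty\|g_x\|_2.$$
Hence $\|\Theta_0\|\lesssim h^2/N$.

From now on we work on the finite-dimensional range of $\Pi=P_{[-10N,10N]}$, which contains $w$, $H_0w$ and $F$. Put $H=\Pi H_0\Pi$ and $\mathsf B=\Pi\mathsf B_0\Pi$. Compression adds to the identity the term
$$\Theta_1=-i\Pi(H_0\Pi^\perp\mathsf B_0-\mathsf B_0\Pi^\perp H_0)\Pi.$$
Since $\|\Pi H_0\Pi^\perp\|\lesssim h$ and $\|\Pi^\perp\mathsf B_0\|\lesssim h/N$, the operator $\Theta=\Pi\Theta_0\Pi+\Theta_1$ satisfies $\|\Theta\|\lesssim h^2/N$.

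Let $P=P_{[-cN/2,cN/2]}$ and $Q=\Pi-P$. Then
$$\partial_t\mathsf B+i[H,D+\mathsf B]=E_F+E_*+E_f.$$
Here $E_F$ is the compression of the term containing $F$, and
$$E_*=P\Theta P+2i\sigma[D,w\mathsf M\bar w],\qquad E_f=Q\Theta+P\Theta Q+Q\kappa(D)V_x\kappa(D)Q.$$
All three are self-adjoint. Expanding $D^{-1}$ into rank-one operators and using $\sum_{0<|l|\lesssim N}|l|^{-1}\lesssim\log N$, we get
$$\|\mathsf B\|_{\rm tr}\lessapprox K,\qquad\int_I\|E_F\|_{\rm tr}\lessapprox K.\tag{4.4}$$

**Step 2: removing $E_*$.** We have $P\Theta_1P=0$ and $PA=AP=0$. Put $\kappa_n(\xi)=\kappa(\xi)/(n-\xi)$. For $|n|,|n'|\le cN/2$,
$$\Theta_{nn'}=i\sigma\sum_{\zeta+\xi-\xi'=n-n'}\big[\kappa_{n'}(\xi'-\zeta)\kappa(\xi')-\kappa_n(\xi+\zeta)\kappa(\xi)\big]\hat V(\zeta)\hat w(\xi)\overline{\hat w(\xi')}.$$
The bracket is smooth at scale $N$ in $(\zeta,\xi,n,n')$, has size $1/N$, and vanishes when $\zeta=n-n'=0$. So it equals $\zeta\,\mathcal O(N^{-2})+(n-n')\mathcal O(N^{-2})$. Therefore $E_*=Z_1+i[D,Z_2]$, where
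$$\|Z_1\|_{\max}\lessapprox N^{-2}\|V_x\|_2\|w\|_\infty\|w\|_2,\qquad\|Z_2\|\lessapprox N^{-2}h^2+K.$$
By (4.2) and (4.3), both quantities have integral $\lessapprox1$ over $I$. After splitting $I$ into $\lessapprox1$ intervals, we may assume $\int_I\|Z_1\|_{\max}\le1/10$.

Let $t_0$ be the left endpoint of $I$, and set
$$\mathsf e(t)=-\int_{t_0}^t\operatorname{diag}E_*,\qquad\tilde D=D+\mathsf e,\qquad\mathsf L=\tilde D+\mathsf B.$$
The matrix $\tilde D$ is diagonal, with real entries $d_n$ satisfying $|d_n-n|\le1/10$. Also $Q\mathsf e=0$. We have
$$\partial_t\mathsf L+i[H,\mathsf L]=E_F+E_f+X,\qquad X=E_*-\operatorname{diag}E_*+i[H,\mathsf e].$$
The matrix $X$ is self-adjoint with zero diagonal. Define a self-adjoint $A_1$ with zero diagonal by
$$(A_1)_{nn'}=\frac{X_{nn'}}{i(d_n-d_{n'})},\qquad\text{so that }i[A_1,\tilde D]=-X.$$
The off-diagonal entries of $H$ are $\lessapprox K$. So the entries of $X-i[\tilde D,Z_2]$ are $\lessapprox\|Z_1\|_{\max}+\|Z_2\|+K$, and Schur's test bounds the contribution of this matrix to $A_1$. The term $i[\tilde D,Z_2]$ contributes $Z_2-\operatorname{diag}Z_2$. Hence
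$$\int_I\|A_1\|\lessapprox1,\qquad\partial_t\mathsf L+i[H+A_1,\mathsf L]=E_F+E_f+i[A_1,\mathsf B].\tag{4.5}$$

**Step 3: removing $E_f$.** Let $S_1,S_2$ be self-adjoint matrices with $|S_1|\ge2\varrho$ and $|S_2|\le\varrho$. The equation $S_1Y-YS_2=G$ has the unique solution
$$Y=\sum_{j\ge0}S_1^{-j-1}GS_2^j,\tag{4.6}$$
and $\|Y\|\le\|G\|/\varrho$ in both the operator and the trace norm.

Let $\Pi_1$ and $\Pi_2$ be the spectral projections of $\mathsf L(t)$ onto $[-cN/8,cN/8]$ and $[-cN/4,cN/4]$. Then
$$D\,Q\Pi_2-Q\Pi_2\mathsf L=-Q\mathsf B\Pi_2,\qquad\mathsf L\,\Pi_2^\perp P_0-\Pi_2^\perp P_0\tilde D=\Pi_2^\perp\mathsf BP_0.$$
By (4.6) and (4.4),
$$\|Q\Pi_2\|_{\rm tr}+\|\Pi_2^\perp P_0\|_{\rm tr}\lessapprox K/N.\tag{4.7}$$

Next, $\|\mathsf B_0\|_{L^2\to L^\infty}\lesssim\|w\|_\infty\|w\|_2$. Summation by parts shows that $D^{-j-1}Q$ has norm $\lesssim(cN/2)^{-j-1}\log N$ on $L^\infty$, uniformly in $j$. So (4.6) also gives
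$$\|Q\Pi_2\|_{L^2\to L^\infty}\lessapprox N^{-1}\|w\|_\infty\|w\|_2.$$
Put $e=N^{-1}(h^2+\|V_x\|_2\|w\|_\infty\|w\|_2)$, so that $\int_Ie\lessapprox N$. Each term of $E_f$ has a factor $Q$ at one end. We conclude that
$$\|E_f\Pi_2\|\lessapprox e,\qquad\|\Pi_2E_f\Pi_2\|_{\rm tr}\lessapprox eK/N.$$

By (4.6) there is $Y=\Pi_2^\perp Y\Pi_1$ with
$$i[Y,\mathsf L]=-\Pi_2^\perp E_f\Pi_1,\qquad\int_I\|Y\|\lessapprox1.$$
Put $A_2=Y+Y^*$ and $\tilde H=H+A_1+A_2$. Then
$$\partial_t\mathsf L+i[\tilde H,\mathsf L]=R+R',\qquad\int_I\|R\|_{\rm tr}\lessapprox K,\qquad R'\Pi_1=\Pi_1R'=0,\tag{4.8}$$
where $R=E_F+i[A_1,\mathsf B]+\Pi_2E_f\Pi_2$.

**Step 4: the kernel of the propagator.** The matrix $\tilde H$ is self-adjoint, bounded and measurable in $t$. Let $U=U(t,t')$ be the unitary propagator of $i\partial_tU=\tilde HU$.

Choose a smooth $\varphi$ with $\varphi=0$ on $(-\infty,-c/8]$, $\varphi=2\pi$ on $[c/8,\infty)$, and $\varphi'>0$ in between. Put
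$$f(\lambda)=N\big(e^{i\varphi(\lambda/N)}-1\big).$$
Then $f$ is supported in $[-cN/8,cN/8]$, and $f'(\lambda)=\int e^{i\tau\lambda}d\nu(\tau)$ with $\|\nu\|\lesssim1$. The differential of the matrix function $f$ is
$$df(\mathsf L)[G]=\int\!\!\int_0^1e^{ir\tau\mathsf L}\,G\,e^{i(1-r)\tau\mathsf L}\,dr\,d\nu(\tau),$$
so it is uniformly bounded in the trace norm. In an eigenbasis of $\mathsf L$ it multiplies the entries of $G$ by divided differences of $f$. Hence $df(\mathsf L)[R']=0$, and (4.8) gives
$$\partial_tf(\mathsf L)+i[\tilde H,f(\mathsf L)]=df(\mathsf L)[R].$$
Also $\|f(\mathsf L)-f(\tilde D)\|_{\rm tr}\lesssim\|\mathsf B\|_{\rm tr}$. Conjugating by $U$ and integrating in time, we obtain
$$\|f(\tilde D(t))U-Uf(\tilde D(t'))\|_{\rm tr}\lessapprox K.\tag{4.9}$$

The trace norm dominates the $\ell^1$ norm of each diagonal $\{n'-n=k\}$ of a matrix. For $|n|\le cN/16$, $|n'|\le10N$ and $n'\ne n$ we have
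$$|f(d_{n'}(t))-f(d_n(t'))|\gtrsim|n-n'|.$$
Summing (4.9) over the diagonals with weights $1/|k|$ therefore gives
$$\sum_{|n|\le cN/16}\ \sum_{n'\ne n}|U_{n'n}|\lessapprox K.\tag{4.10}$$

For $|n|\le cN/16$ the diagonal entries solve
$$i\partial_tU_{nn}=(n^2-2\sigma\|w\|_2^2)U_{nn}+(A_2)_{nn}U_{nn}+\sum_{n'\ne n}\tilde H_{nn'}U_{n'n}.$$
By (4.7), $\sum_{|n|\le cN/16}|(A_2)_{nn}|\lessapprox\|Y\|$. Also $\int_I\max_{n\ne n'}|\tilde H_{nn'}|\lessapprox1$. With (4.10), Duhamel's formula gives
$$\sum_{|n|\le cN/16}\big|U_{nn}-e^{i\gamma}e^{-in^2(t-t')}\big|\lessapprox K,\qquad\gamma=2\sigma\int_{t'}^t\|w\|_2^2.$$
Combining this with (4.10) and (2.2), we obtain the kernel bound
$$\big|(P_0U(t,t')P_0)(x,x')\big|\lessapprox K\qquad\text{for }1/N\le|t-t'|\le1/K.\tag{4.11}$$

**Step 5: almost orthogonality.** Choose $x_j$ where $|P_0w(t_j)|$ is maximal, and put $g_j=U(t_0,t_j)P_0\delta_{x_j}$. The Gram matrix of the $g_j$ has $O(N/K)$ rows. Its diagonal entries are $O(N)$, and its other entries are $\lessapprox K$ by (4.11). So its norm is $\lessapprox N$, and
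$$\sum_j|(g,g_j)_{L^2}|^2\lessapprox N\|g\|_2^2\qquad\text{for all }g.$$
Finally, $w_t=-i\tilde Hw+\tilde F$ with $\tilde F=F+i(A_1+A_2)w$. Duhamel's formula and Minkowski's inequality give
$$\Big(\sum_j|P_0w(t_j,x_j)|^2\Big)^{1/2}\lessapprox N^{1/2}\Big(\|w(t_0)\|_2+\int_I\|\tilde F\|_2\Big)\lessapprox(NK)^{1/2}.\qquad∎$$

## 5. Non-concentration for the modified Benjamin–Ono equation

Let $\mathcal J_M$ be the family of intervals $[j/M,(j+1)/M]\cap[0,T]$, $j\ge0$.

**Proposition 5.1.** *For dyadic $L\le M$,*
$$\frac1M\sum_{J\in\mathcal J_M}\|u_L\|^2_{L^\infty(J\times\mathbb T)}\lessapprox L^{1/3}.\tag{5.1}$$

*Proof.* The left side is nonincreasing in $M$, so we take $M=L$. We may assume that $L$ is large. By a partition of unity, it suffices to treat $\psi(D)u$ in place of $u_L$, where $\psi$ is a $(c/32)$-window at an integer $N\in[L,2L]$.

Let $K=N^{2/3}$, and let $v,V,\theta$ be as in Section 3. Put
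$$\vartheta(\xi)=\tfrac\pi2\big(1-\theta(\xi-N)\big),\qquad\chi=(\xi/N)^{1/2}\cos\vartheta,\qquad\kappa=\sin\vartheta,$$
$$q=\chi(D)u,\qquad A=\kappa(D)V\kappa(D),\qquad\mathcal A=\sigma N|q|^2+A.$$
Thus $\chi$ is a $2c$-window, and
$$N\chi(\xi)^2+\xi\kappa(\xi)^2=\xi.\tag{5.2}$$
Call $F$ *negligible* if $\|F\|_{1,2;K}\lessapprox N^{1/2}$, and write $\equiv$ for equality up to negligible terms. Since $s>1/6$, a bound $\|F\|_{1,2;N}\lessapprox N^{1-3s}=N^{4\alpha-s}$ suffices.

**Step 1: the gauge.** Let
$$\Phi=\tfrac\sigma2\partial_x^{-1}(v^2),\qquad c_0(t)=\sigma\langle v^2\rangle,\qquad\mathbf p=\Lambda[p(\xi_1,\xi_2)\phi_0(\xi_1)\phi_0(\xi_2)].$$
Then $\Phi_t=-\frac\sigma2(\mathbf p-\langle\mathbf p\rangle)+\dot\Phi$. Define
$$\mathcal G=\sigma v^2\partial_x+\tfrac\sigma2\big((v^2)_x-i\mathbf p\big),\qquad\mathcal L=\mathcal S-\mathcal G-i\mathcal A.$$
Direct differentiation gives
$$e^{i\Phi}(\mathcal S-c_0\partial_x)e^{-i\Phi}=\mathcal S-\mathcal G+iW,\qquad W=c_0\Phi_x+\Phi_x^2-\tfrac\sigma2\langle\mathbf p\rangle-\dot\Phi.\tag{5.3}$$

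From here on $L$ denotes a variable dyadic scale. For $\rho$ as in Lemma 3.4(b),
$$\|\partial_x^{-1}\dot\rho\|_{1,\infty;K}\lessapprox(1+K/L)L^{1-2s},\tag{5.4}$$
and the right side is $\lesssim K$ for $L\le N$. By telescoping, $v^2$ is a sum of $O(\log N)$ such densities and a term of bounded frequency. Also $|\langle\mathbf p\rangle|\lesssim N^{1-2s}$. Together with Lemma 3.1 this gives
$$\|W\|_{1,\infty;K}\lessapprox K.\tag{5.5}$$

For a local corrector $B=\Lambda[\beta]$ we have $\|(\mathcal G+i\mathcal A)B\|_2\lessapprox N\mu_{2N}^2\|B\|_2$. So Lemma 3.5 gives
$$\|\mathcal LB-\Lambda[-i\Omega\beta]\|_{1,2;N}\lessapprox N^{1-3s}.\tag{5.6}$$
We shall correct $q$ to a function $f$ with $\mathcal Lf\equiv0$.

**Step 2: the symbol of $\mathcal Lq$.** Put $\Delta=\xi+\xi_3-p(\xi_1,\xi_2)$. If $\xi,\xi_3>0$, then $\Omega=-\xi_{12}\Delta$. If also $\xi_1>0>\xi_2$, then $\Delta=2\xi_{23}$. Let $\epsilon_L=\min(L/N,N/L)$. We claim that
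$$\mathcal Lq=F_2+\Lambda[i\Delta m],\tag{5.7}$$
where $F_2$ is the term of Lemma 3.3 for the window $\chi$, and $m$ has the following properties.

- It is real, symmetric in $\xi_1,\xi_2$, and $m(0,0,\xi_3)=0$.
- It is supported in $|\xi_3-N|\le16cN$, $|\xi_{12}|\le8cN$.
- For fixed signs of $\xi_1,\xi_2$ and $\max(|\xi_1|,|\xi_2|)\sim L$, it is smooth in $(\xi_1,\xi_{12},\xi_3)$ at scales $(L,\min(L,N),N)$, with size $\lessapprox\epsilon_L$.

Use (3.4) with $d=2c$. The term $\sigma\partial_x\chi(D)(r^2y)-\mathcal Gq$ has symbol $i\Delta$ times
$$\sigma\eta(\xi_3)\Big[\frac{\xi\chi(\xi)}\Delta(1-\eta(\xi_1))(1-\eta(\xi_2))-\frac{\chi(\xi_3)}2\phi_0(\xi_1)\phi_0(\xi_2)\Big].$$
On the support of the first summand, $|\Delta|\sim\max(L,N)$, by the two cases in the proof of Lemma 3.3. This gives the required size for $L\gtrsim N_0$. For $|\xi_1|,|\xi_2|\le N_0$, the bracket is a function of $(\xi_{12},p,\xi_3)$, smooth at scale $N$, that vanishes at $\xi_{12}=p=0$. So its size is $L/N$.

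The term $\sigma\partial_x\chi(D)(ry^2)-i\mathcal Aq$ has symbol $ik$ with $k$ real. It is a null term by (5.2), and is supported in $|\xi_3-N|\le6cN$, $|\xi_{12}|\le8cN$. The part $k(1-\theta(\xi_{23}))$ is divisible by $\xi_{23}$. Let $k'$ be the remaining part, and let $k''$ be its value at $\xi_{12}=0$ with $\xi_{23},\xi_3$ fixed. Then $\theta(\xi_{12})k''$ is divisible by $\xi_{23}$, and $k'-\theta(\xi_{12})k''$ is divisible by $\xi_{12}$. In the latter we interchange the labels $1$ and $3$. All parts are now smooth multiples of $\Delta=2\xi_{23}$ with the stated support. Symmetrizing in $\xi_1,\xi_2$ proves (5.7).

Decompose $m(\zeta,-\zeta,\xi_3)$ dyadically in $\zeta$, and expand it in a real Fourier series in $\xi_3$. For integer $\zeta$ this gives
$$m(\zeta,-\zeta,\xi_3)=\sum_{L,\nu}a_{L,\nu}(\zeta)\psi_\nu(\xi_3).$$
The $\psi_\nu$ are real $20c$-windows whose bounds grow polynomially in $\nu$. The $a_{L,\nu}$ are real, even, supported in $|\zeta|\sim L$ and smooth at scale $L$. Their size is $\lessapprox\epsilon_L$, with rapid decay in $\nu$. Summation over $\nu$ is therefore harmless.

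Choose real even cutoffs $\tilde a_L$, supported in $|\zeta|\sim L$ and equal to $1$ on the supports of the $a_{L,\nu}$. Put
$$m_1=\theta(\xi_{12})\sum_{L,\nu}a_{L,\nu}(\xi_1)\tilde a_L(\xi_2)\psi_\nu(\xi_3),\qquad\beta=\frac{m-m_1}{\xi_{12}}1_{\xi_{12}\ne0}.$$
The difference $m-m_1$ vanishes at $\xi_{12}=0$. We have
$$\beta=\mathcal O\big(\epsilon_L/\min(L,N)\big)=\mathcal O\big(1/\max(L,N)\big).$$
This is immediate where $|\xi_{12}|\gtrsim\min(L,N)$. Elsewhere $\xi_1,\xi_2$ have opposite signs, and it follows from Taylor's formula in $\xi_{12}$. Hence $B=B_\chi+\Lambda[\beta]$ is a local corrector, and (5.6) gives
$$\mathcal L(q-B)\equiv\Lambda[i\Delta m_1].\tag{5.8}$$

**Step 3: nonlocal correctors.** Define
$$\Psi=\Psi_{L,\nu}=\theta(D)\partial_x^{-1}\big(a_{L,\nu}(D)u\cdot\tilde a_L(D)u\big),\qquad q_\nu=\psi_\nu(D)u,\qquad g_\nu=q_\nu-B_{\psi_\nu}.$$
The functions $\Psi$ are real, and $\|g_\nu\|_2\lessapprox N^{-s}$. By Lemma 3.1 and (5.4), with sums over $L$ and $\nu$,
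$$\sum\|\Psi\|_{L^\infty_{t,x}}\lessapprox N^{-2s},\qquad\sum\|\Psi_x\|_{2,\infty;N}\lessapprox N^{2\alpha},\qquad\sum\|\dot\Psi\|_{1,\infty;K}\lessapprox K.\tag{5.9}$$
Let $\mathcal R_\Psi=(\Psi_t-\dot\Psi-i\Psi_{xx})-2i\Psi_x\partial_x$. The product rule gives
$$\mathcal L(\Psi g_\nu)=\mathcal R_\Psi q_\nu-\mathcal R_\Psi B_{\psi_\nu}+\Psi\mathcal Lg_\nu+\big(\dot\Psi-\sigma v^2\Psi_x-i[A,\Psi]\big)g_\nu.$$
After summation, all terms on the right except the first are negligible.

- The coefficients of $\mathcal R_\Psi$, with $\partial_x$ counted as a factor $N$, are $\lessapprox\epsilon_LL^{-s}\max(L,N)^{1+\alpha}$ in $\|\cdot\|_{4,2;N}$. These bounds sum to $N^{1+\alpha-s}$. The last estimate in (3.6) then gives $N^{4\alpha-s}$ for $\mathcal R_\Psi B_{\psi_\nu}$.
- The term $(\mathcal G-\sigma v^2\partial_x)q_\nu$ is transversal, and $(V-\mathcal A)q_\nu$ is null by (5.2). So Lemma 3.3 and (5.6) give $\|\mathcal Lg_\nu\|_{1,2;N}\lessapprox N^{1-s}$. Multiplication by $\Psi$ gains $N^{-2s}$.
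- For the last term, use (5.9), Lemma 3.1 and $\|[A,\Psi]\|\lesssim N^{-1}\|V\|_\infty\|\Psi_x\|_\infty$.

The symbol of $i\sum\mathcal R_\Psi q_\nu$ is $i\Delta m_11_{\xi_{12}\ne0}$. The missing part, with $\xi_{12}=0$, has $L^2_x$ norm
$$\lessapprox N^{-s}\sum_L\epsilon_L\max(L,N)L^{-2s}\lesssim N^{1-3s}.$$
By (5.8) we have $\mathcal Lf\equiv0$ for
$$f=q-C-B',\qquad C=i\sum\Psi q_\nu,\qquad B'=B-i\sum\Psi B_{\psi_\nu}.$$

**Step 4: the Schrödinger equation.** The function $B'$ satisfies (3.6). The function $C$ satisfies the $L^\infty L^2$, $L^\infty_{t,x}$ and $\|\cdot\|_{4,\infty;N}$ bounds of $q$, with an extra factor $N^{-2s}$. In particular,
$$\|f\|_{L^\infty L^2}\lessapprox N^{-s},\qquad\|f\|_{4,\infty;N}\lessapprox N^\alpha,\qquad\|f-q\|_{L^\infty_{t,x}}\lessapprox1.\tag{5.10}$$

We claim that $N(|f|^2-|q|^2)f\equiv0$. Expand this expression and estimate in $\|\cdot\|_{1,2;N}$. Terms containing $B'$ are $\lessapprox N^{1+2\alpha-1/2-2s}=N^{1-3s}$. The other terms with at least two factors $C$ are $\lessapprox N^{1+2\alpha-5s}\le N^{1/2}$. Since $\Psi$ is real, what remains is
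$$-2N\operatorname{Re}(\bar qC)\,q=2\sum\Psi\cdot N\operatorname{Im}(\bar qq_\nu)\,q.$$
Here $N\operatorname{Im}(\bar qq_\nu)q$ is a null term, because $\chi$ and $\psi_\nu$ are real. So (3.3) and (5.9) prove the claim.

Put $w'=(N/2)^{1/2}e^{-i\Phi}f$. We have $\|[A,e^{-i\Phi}]\|\lesssim N^{-1}\|V\|_\infty\|\Phi_x\|_\infty$. Together with (5.3) and (5.5), this yields
$$(\mathcal S-c_0\partial_x)w'=2i\sigma|w'|^2w'+iAw'+F,\qquad\|F\|_{1,2;K}\lessapprox N.\tag{5.11}$$

The function $\Phi$ is bounded and has spectrum in $[-4N_0,4N_0]$. So $e^{\pm i\Phi}$ differs by $O(N^{-100})$ from its Taylor polynomial of degree $\lfloor\log N\rfloor$, whose spectrum lies in $|\xi|\le4N/\log N$. The spectrum of $f$ lies in $|\xi-N|\le30cN$. Hence $w=P_{[0,2N]}w'$ differs from $w'$ by $O(N^{-50})$ uniformly, and also satisfies (5.11).

Translate by $\int_0^tc_0$ to remove the drift. Then apply the Galilean transform
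$$w\mapsto e^{-iNx-iN^2t}w(t,x+2Nt).$$
This gives (4.1), with $V$ translated and $\kappa$ recentred. The hypotheses (4.2) hold on every interval of length at most $1/K$. They follow from (5.10), (5.11) and
$$\|V\|_1\lesssim N^{1-2s},\qquad\|V\|_{2,\infty;N}\lessapprox N^{1+2\alpha},\qquad\|V_x\|_{2,2;N}\lessapprox N^{2-2s},$$
where the last bound is Proposition 3.2.

Finally, apply $(\psi/\chi)(D)$ to $q=f+(q-f)$. By (5.10) and the spectral localization of $e^{i\Phi}$,
$$\|\psi(D)u(t)\|_\infty\lessapprox1+N^{-1/2}\|P_0w(t)\|_\infty.$$
Choose a maximizing time in each $J\in\mathcal J_M$, and treat even and odd intervals separately. Proposition 4.1, applied on $O(K)$ intervals of length at most $1/K$, gives
$$\sum_J\|\psi(D)u\|^2_{L^\infty(J\times\mathbb T)}\lessapprox N+K^2\lesssim N^{4/3}.\qquad∎$$

## 6. Proof of Theorem 2

Let $g(\xi)=\xi a(\xi)$, an odd function, and let $\gamma(x,y)=(g(x)+g(y))/(x+y)$, extended smoothly. We have $\gamma=\mathcal O(1)$. Indeed, for $|x+y|\lesssim N$ it is smooth at scale $N$ and supported in $|x|,|y|\lesssim N$, and elsewhere $g=\mathcal O(N)$ and $1/(x+y)=\mathcal O(1/N)$.

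On the hyperplane $z_1+\dots+z_4=0$ put
$$b(z)=\frac{\sum_jg(z_j)}{\sum_j\omega(z_j)}.$$

**Lemma 6.1.** *The function $b$ extends continuously to the hyperplane. It is even and symmetric, and vanishes if $\max|z_j|<N/2$. Where $\max|z_j|\sim M$, it is $\mathcal O(1/M)$.*

*More precisely, let $z^*\ne0$ lie on the hyperplane, let $Z=\{j:z_j^*=0\}$, and let $z'=(z_j)_{j\notin Z}$. For $z/M$ near $z^*$,*
$$b=b_0(z')+b_1(z')\,\gamma\big((z_j)_{j\in Z}\big)+\sum_{j\in Z}z_j\,\mathcal O(M^{-2}).\tag{6.1}$$
*Here $b_0,b_1$ are smooth at scale $M$ and of size $1/M$, and are even under $z'\mapsto-z'$. The term with $b_1$ is present only if $|Z|=2$.*

*Proof.* On $|\xi|\sim M$, the function $g$ is smooth at scale $M$ and of size $M$, uniformly in $N$. We have $|Z|\le2$.

Let $Z=\emptyset$. If the denominator does not vanish at $z^*$, then $b$ is smooth. Otherwise, after relabelling, the denominator is $2z_{12}z_{14}$. The numerator vanishes on both of the transversal planes $z_{12}=0$ and $z_{14}=0$, so $b$ is again smooth.

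Let $Z=\{4\}$. The denominator has size $M^2$. Take $b_0=\sum_{j\le3}g(z_j)/\sum_{j\le3}\omega(z_j)$, and use $g(z_4)=z_4\mathcal O(1)$ and $\omega(z_4)=z_4\mathcal O(M)$.

Let $Z=\{3,4\}$. By (2.1),
$$b=\frac{\gamma(z_1,z_2)-\gamma(z_3,z_4)}{p(z_1,z_2)-p(z_3,z_4)}.$$
Dropping $p(z_3,z_4)$ from the denominator gives (6.1).

The bound $\mathcal O(1/M)$ follows by compactness. ∎

Let $E=\sum a(\xi)|\hat u(\xi)|^2$. Symmetrization gives $\frac{dE}{dt}=-\frac{i\sigma}6\langle\Lambda[\sum_{j\le4}g(\xi_j)]\rangle$. Hence
$$\frac d{dt}\Big(E-\frac\sigma6\langle\Lambda[b]\rangle\Big)=-\frac{2i\sigma^2}9\langle\Lambda[m_6]\rangle,\qquad m_6=\frac1{20}\sum_{|S|=3}\xi_S\,b\big(\xi_S,(\xi_j)_{j\notin S}\big),\tag{6.2}$$
where $S\subset\{1,\dots,6\}$ and $\xi_S=\sum_{j\in S}\xi_j$. The correction satisfies
$$|\langle\Lambda[b]\rangle|\lessapprox\sum_{M\gtrsim N}M^{-1-2s}\mu_M^2\lesssim N^{-4s}.$$
It remains to prove
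$$\Big|\int_0^t\langle\Lambda[m_6]\rangle\Big|\lessapprox N^{1/6-3s}.\tag{6.3}$$

The symbol $m_6$ is symmetric, odd and $\mathcal O(1)$. It is supported where $M\sim\max|\xi_j|\gtrsim N$. Fix a dyadic $M$. By compactness and a partition of unity, we may assume that $\xi/M$ lies in a small neighbourhood of a point $\xi^*\neq0$ with $\sum\xi_j^*=0$.

Call an index *high* if $\xi_j^*\ne0$, and *low* otherwise. Let $k\ge2$ be the number of high indices. Two indices with different moduli $|\xi^*_j|$ are separated. Decompose dyadically, and let $N_1\ge\dots\ge N_6$ be the sizes of the frequencies.

Suppose that the factors can be grouped into two separated pairs, of frequencies $(M,L_1)$ and $(M,L_2)$, and two single factors of frequencies $L_3,L_4$. Apply (3.2) on each $J\in\mathcal J_M$, and then the Cauchy–Schwarz inequality and Proposition 5.1. A symbol $\mathcal O(1)$ then contributes
$$\lessapprox M^{-2s}(L_1L_2)^{-s}(L_3L_4)^{1/6}\tag{6.4}$$
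to (6.3). By (3.1), two high indices $i,j$ of opposite signs can serve as a pair if the symbol contains an additional factor $\xi_{ij}/M$.

If $k\ge4$, there are two disjoint pairs of high indices with different moduli unless at least $k-1$ of the high moduli are equal. If all high moduli are equal, then $k$ is even. So the following five cases are exhaustive.

**Case 1: there are two disjoint pairs of high indices with different moduli.** Then (6.4) gives $M^{1/3-4s}$.

**Case 2: $k\in\{3,4\}$ and the high moduli are not all equal.** Take one separated pair of high indices. Pair another high index with the largest low one. For $k=3$, (6.4) gives $M^{-3s}N_4^{1/3-s}\lesssim M^{1/3-4s}$. For $k=4$ it gives $M^{1/6-3s}N_5^{1/6-s}\le M^{1/6-3s}$.

**Case 3: $k\ge5$ and exactly one high modulus differs from the others.** The other high coordinates of $\xi^*$ are $\pm\lambda$, with sum $\ell\lambda$ for an integer $\ell$. The exceptional coordinate is $-\ell\lambda$, so $|\ell|\ge2$. Thus
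$$\sum_j\omega(\xi_j^*)=\ell(1-|\ell|)\lambda^2\ne0,$$
and $\Omega_6=\sum_j\omega(\xi_j)$ has size $M^2$. For the localized symbol $m$,
$$\langle\Lambda[m]\rangle=i\frac d{dt}\langle\Lambda[m/\Omega_6]\rangle-i\langle\dot\Lambda[m/\Omega_6]\rangle,\qquad m/\Omega_6=\mathcal O(M^{-2}).$$
The boundary terms are $\lessapprox M^{-2-2s+8\alpha}=M^{-6s}$.

In the last term, use Lemma 3.4(a) for the factor $\mathcal N$, and put one high factor in $L^\infty L^2$. Use Lemma 3.1 for two further factors and Proposition 5.1 for the last two. This gives
$$M^{-2}M^{3/2-2s}M^{-s}M^{2\alpha}M^{1/3}=M^{1/3-4s}.$$

**Case 4: $k=6$ and all moduli are equal.** Write the frequencies as $x_1,x_2,x_3,-y_1,-y_2,-y_3$, with $x_i,y_i>0$ and $\sum x_i=\sum y_i$. Every $\xi_S^*$ is nonzero, so $m_6$ is smooth at scale $M$ by Lemma 6.1.

Since $m_6$ is symmetric and odd, $m_6(x;y)=-m_6(y;x)$. So it vanishes on the line where all $x_i$ and $y_j$ are equal. At a point of this line, its differential is invariant under permutations of the $x_i$ and of the $y_j$, and is therefore a multiple of $\sum dx_i$. The differential vanishes along the line, so it is zero.

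By Taylor's formula, $m_6$ is a sum of terms $M^{-2}dd'\,\mathcal O(1)$, where $d,d'$ are among the differences $d_{ij}=x_i-y_j$. Where $0<|d'|\le|d|$ we have $dd'=d^2\mathcal O(1)$, and symmetrically. Finally,
$$d_{11}^2=-d_{11}d_{22}-d_{11}d_{33},$$
and similarly for every $d_{ij}$. So (6.4) applies with two high pairs and gives $M^{1/3-4s}$.

**Case 5: $k\in\{2,4\}$ and the high moduli are equal.** Relabel so that $\xi^*=(\lambda,-\lambda,0,0,0,0)$ or $\xi^*=(\lambda,-\lambda,\lambda,-\lambda,0,0)$. Call a symbol *small* if it is a sum of terms $M^{-1}\ell\,\mathcal O(1)$, where $\ell$ is a low frequency or a sum of two high frequencies of opposite signs.

The terms of (6.2) with $\xi_S^*\ne0$ have a small sum. To see this, apply (6.1) to each of them. The arguments of $b$ indexed by $Z$ are low frequencies, so the error in (6.1) contributes a small symbol. Up to another small symbol, we may replace every high frequency by $\pm\xi_1$, and $\xi_S$ by the corresponding multiple of $\xi_1$. Now apply to $S$ the permutation $(12)$ if $k=2$, or $(12)(34)$ if $k=4$. This reverses $\xi_S$ and the large arguments of $b$, and fixes the low ones. Since $b_0$ and $b_1$ are even, the resulting terms cancel in pairs.

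A term with $\xi_S^*=0$ is small if some high index lies outside $S$, since then $b=\mathcal O(1/M)$. The only other terms have $k=2$ and $\{1,2\}\subset S$. They vanish unless $N_3\gtrsim N$.

*Let $k=2$.* Since $\xi_{12}$ is minus the sum of the low frequencies, $m_6=\mathcal O(\min(1,N_3/N))$. Pair the high indices with the two largest low ones. Then (6.4) gives
$$M^{-2s}\min(1,N_3/N)\,N_3^{1/6-s}\le M^{-2s}N^{1/6-s}.$$

*Let $k=4$.* Now $m_6$ is small. A term with a factor $\xi_{ij}/M$, with $i,j$ high, is bounded by $M^{1/6-3s}$ as in Case 2. Consider a term in which $\ell$ is a low frequency. If $N_6\ll N_5$, then
$$\ell=\xi_{56}\,\mathcal O(1)=-(\xi_{12}+\xi_{34})\,\mathcal O(1),$$
which is the previous situation. If $N_6\sim N_5$, use two high–low pairs in (6.4). This gives $(N_5/M)M^{1/3-2s}N_5^{-2s}\lesssim M^{1/3-4s}$.

In every case the contribution is $\lessapprox M^{-2s}N^{1/6-s}$. Summing over $M\gtrsim N$ proves (6.3), and hence Theorem 2. ∎

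## 7. Proof of Theorem 1

We use the following part of [7, Theorem 1.1]. For $r\ge1/2$ and real $u_0\in H^r(\mathbb T)$, equation (1.1) with $\sigma=\pm1$ has a solution in $C([-T',T'];H^r)$, where $T'>0$ depends only on $\|u_0\|_{H^{1/2}}$. So a smooth solution persists as long as its $H^{1/2}$ norm stays bounded.

Smooth solutions conserve the mean, the $L^2$ norm, and the energy $\frac12\||D|^{1/2}u\|_2^2-\frac\sigma{12}\|u\|_4^4$. Moreover,
$$\|u\|_4^4\lesssim\|u\|_{H^{1/4}}^4\le\|u\|^3_{H^{1/6}}\|u\|_{H^{1/2}}.$$
Hence a smooth solution persists as long as its $H^s$ norm stays bounded. By the symmetry $(t,x)\mapsto(-t,-x)$, it suffices to consider $t\ge0$.

**The a priori bound.** For dyadic $N\ge1$ let
$$E_N(u)=\sum_\xi(1+\xi^2)^s\big(\phi(\xi/N)-\phi(2\xi/N)\big)|\hat u(\xi)|^2,$$
where we take $0\le\phi\le1$. Then $\|u\|_{H^s}^2=|\hat u(0)|^2+\sum_NE_N(u)$.

Let $u_0\ne0$ be smooth, with $\varrho=\|u_0\|_{H^s}\le R$. Suppose that $\|u\|_{H^s}\le2\varrho$ on $[0,t]$, where $t\le1$. Then $u/(2\varrho)$ solves (1.1) with coupling $\pm4\varrho^2$, so Theorem 2 applies to it with $\Sigma=4R^2$. The equation and the embedding $H^s\subset L^3$ also give $|\frac d{dt}E_N(u)|\lesssim\varrho^4N^2$. With $\delta=\frac12(s-\frac16)$ we obtain
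$$|E_N(u(t))-E_N(u_0)|\le C(s,R)\,\varrho^4\min(N^{-\delta},tN^2).\tag{7.1}$$
Summing over $N$,
$$\|u(t)\|^2_{H^s}\le\varrho^2\big(1+C(s,R)R^2t^{\delta/(2+\delta)}\big),$$
where $C(s,R)$ may be taken nondecreasing in $R$.

Choose $T\le1$ with $C(s,R)R^2T^{\delta/(2+\delta)}\le1$. For small $R$ we may take $T=1$. By continuity and the persistence criterion, the smooth solution exists on $[-T,T]$ and satisfies $\|u(t)\|_{H^s}\le2\varrho$ there.

**Existence.** For general $u_0$, let $u^{(n)}$ be the smooth solution with data $P_{[-n,n]}u_0$. These solutions are bounded by $2\|u_0\|_{H^s}$ in $C([-T,T];H^s)$. By (7.1),
$$\sup_n\sup_{|t|\le T}\sum_{N\ge N'}E_N(u^{(n)}(t))\le\sum_{N\ge N'}E_N(u_0)+C(N')^{-\delta}\longrightarrow0\qquad(N'\to\infty).$$
By the equation and $H^s\subset L^3$, each Fourier coefficient of $u^{(n)}$ is Lipschitz in time, uniformly in $n$. The Arzelà–Ascoli theorem gives a subsequence converging in $C([-T,T];H^s)$, and hence in $C([-T,T];L^3)$. The limit solves (1.1) in the sense of distributions, has initial value $u_0$, and obeys the stated bound. ∎
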